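\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\noindent Theorem}
\newtheorem{lemma}{\noindent Lemma}
\newtheorem{definition}{\noindent Definition}
\newtheorem{corollary}{\noindent Corollary}
\newtheorem{statement}{\noindent Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\title{Is the infinite-dimensional Lebesgue measure\\ a limit of Haar measures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem stated by A.~M.~Vershik in 2007:
properly normalized Haar measures on the hypersurfaces
$y_1\cdots y_n=\exp(-\theta n^2)$ converge to the sigma-finite measure with
Laplace transform
$$\exp\Big\{-\varphi(\theta)\int_X\ln f\,dm\Big\},$$
and no essentially different choice of the hypersurfaces or of the normalization
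has a nondegenerate limit. We find that $\varphi(\theta)=1/\theta$. Both the
convergence and the uniqueness follow from the way a homothety of the
hypersurface changes volumes. No Mellin transform, saddle point or ergodic
theorem is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On the approximation of invariant measures by measures on orbits}

By the Maxwell--Poincar\'e lemma, the infinite-dimensional Gaussian measure is
the limit of the uniform measures on spheres of radius $\sqrt n$, that is, on
orbits of the orthogonal groups. Vershik \cite{V} proposed a noncompact
counterpart. The group consists of the positive diagonal matrices of
determinant one, and its orbit of ``radius'' $r$ is
$$M_{n,r}=\{y\in(0,\infty)^n:\ y_1\cdots y_n=r^n\}.$$
The place of the Gaussian measure is taken by the sigma-finite measures
$\LL^+_\alpha$, $\alpha>0$, which came from the representation theory of current
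groups \cite{GGV,TVY}. They live on the cone of discrete measures on a
probability space $(X,m)$ and have Laplace transforms
$$\Phi_\alpha(f)=\exp\Big\{-\alpha\int_X\ln f\,dm\Big\}.$$
The measure $\LL^+_1$ is the \emph{infinite-dimensional Lebesgue measure}.

The main result of \cite{V} (Theorem~2, completed by Theorem~3) makes three
assertions. For $r_n=e^{-\theta n}$ the Laplace transforms of the normalized
invariant measures on $M_{n,r_n}$ converge to $\Phi_{\varphi(\theta)}$, with some
$\varphi(\theta)>0$. The radii and the normalization are unique up to asymptotic
equivalence. Finally, the limit is a true measure on the cone, which can be built
from the Poisson--Dirichlet measure.

\subsection{About this paper}

We prove all three assertions. The idea is to use a map of the orbit that does
not belong to the group, namely
\begin{equation}\label{hom}
y_k\longmapsto r\,(y_k/r)^p,\qquad k=1,\dots,n.
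\end{equation}
In logarithmic coordinates this is a homothety, so it multiplies the invariant
measure by exactly $p^{n-1}$. For $r=e^{-\theta n}$ and $p=1+u/n$ it reads
$y_k\mapsto e^{\theta u}y_k^{1+u/n}$. Thus it is nearly the dilation by
$e^{\theta u}$, and it multiplies the measure by nearly $e^u$. The limit should
therefore be homogeneous of degree $1/\theta$. Lemma~\ref{lem} makes this
rigorous by means of the two classical inequalities between the $\ell^1$ and
$\ell^p$ norms.

Sect.~2 reviews the earlier work. In Sect.~3 we state the theorem and derive the
convergence and the uniqueness from Lemma~\ref{lem}. In Sect.~4 we identify the
limit measure, which ends the proof. Apart from basic integration theory, the
proof uses only weak compactness of bounded sets of measures and the
Stone--Weierstrass theorem, and these only in the last step. Sect.~5 treats the
invariance of the limit and the orbits with signs. The Appendix, on which nothing
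depends, computes the normalizing constants.

\section{A historical digression, with comments}

\paragraph{1.} Two plans of proof are offered in \cite{V}. One appeals to an
individual ergodic theorem for infinite measures. The other reduces the
convergence to the asymptotics of the Mellin--Barnes function
\begin{equation}\label{MB}
F_n(\lambda)=\int_{H_n}\exp\Big\{-\lambda\sum_{k=1}^n e^{x_k}\Big\}\,dx,
\qquad H_n=\Big\{x\in\R^n:\sum_k x_k=0\Big\},
\end{equation}
at $\lambda=\rho e^{-\theta n}$; here $dx=dx_1\cdots dx_{n-1}$. This asymptotics
is left open there. We borrow two things from \cite[Subsect.~3.4]{V}: the change
of variables that replaces $f$ by its geometric mean, and the suggestion to study
the volume of the set $\{\sum y_k\le s\}$. Vershik guessed that for $\theta=1$
this volume is asymptotically proportional to $s$, and Theorem~\ref{main}(a)
confirms the guess. The theorem is quoted in later work, for instance in
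\cite{DS}, but we know of no complete proof in the literature.

\paragraph{2.} In the sequel \cite{V1} (see also \cite[Sect.~4]{V2}) Vershik
studied $F_n$ by Mellin inversion and the saddle point method. He concluded,
contrary to \cite{V}, that no choice of radii gives a nondegenerate limit. That
calculation, however, keeps the normalization $dx$ and lets $n\to\infty$ with
$\lambda$ fixed; only afterwards does $\lambda$ tend to zero. The negative
conclusion is correct for radii that are not exponentially small
(Theorem~\ref{main}(b)), and also for the unnormalized measure $dx$ (Appendix).
When both the radius and the normalization may be chosen, as in \cite{V}, the
original theorem holds.

\paragraph{3.} The Laplace transform of $\LL^+_\alpha$ is well known. In
\cite{TVY} it is obtained from the gamma process, and in \cite{V} from a partition
property of the Poisson--Dirichlet measures that is stated without proof. It is
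a form of the Cifarelli--Regazzini identity \cite{CR}. To be self-contained, we
derive it in a few lines from the definition, and we claim no novelty for the
ingredients. The recursion we use is Sethuraman's \cite{S}, and formula
(\ref{mecke}) is a version of the Mecke-type identity for the gamma process; see
\cite[Sect.~6]{HKPR}.

\section{Measures on the orbits and the limit of their Laplace transforms}

\subsection{The orbits and their embedding into the cone}

Let $n\ge2$. The coordinates $x_k=\ln(y_k/r)$ identify $M_{n,r}$ with the
hyperplane $H_n$, on which the group acts by translations. By an \emph{invariant
measure} on $M_{n,r}$ we mean a Haar measure, that is, a positive multiple of
$dx$. We write $\|y\|=\sum_k|y_k|$.

Let $X$ be a standard Borel space, for example an interval or a manifold, with a
continuous finite measure $m$, scaled so that $m(X)=1$. Let $K$ be the cone of
finite positive measures on $X$, with the sigma-algebra generated by the maps
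$\xi\mapsto\xi(A)$, and let $D_+\subset K$ be the cone of discrete measures. Put
$\|\xi\|=\xi(X)$ and $\langle f,\xi\rangle=\int f\,d\xi$. We fix a sequence
$t_1,t_2,\ldots\in X$ and send the orbit to $D_+$ by
$$y\longmapsto\xi_y=\sum_{k=1}^n y_k\delta_{t_k}.$$

Call a measurable function $f\colon X\to(0,\infty)$ \emph{admissible} if
$\ln f\in L^1(m)$ and
$$\frac1n\sum_{k=1}^n\ln f(t_k)\longrightarrow\int_X\ln f\,dm .$$
As in \cite{V}, we take $\{t_k\}$ uniformly distributed, so that positive step
functions are admissible. (On a metric space the steps are the sets whose
boundary has measure zero.) If $X$ is a compact metric space, positive continuous
functions are then admissible too.

\subsection{Weak convergence and the statement of the theorem}

The Laplace transform of a measure $\mu$ on $K$ is
$\widehat\mu(f)=\int e^{-\langle f,\xi\rangle}d\mu(\xi)$.

\begin{definition}\label{weak}
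Measures $\mu_n$ converge weakly to a measure $\mu$ concentrated on $D_+$ if
$\widehat\mu_n(f)\to\widehat\mu(f)<\infty$ for every admissible $f$.
\end{definition}

This is the definition of \cite{V}, with a larger class of test functions.

\begin{theorem}\label{main}
Let $r_n>0$, let $m_n$ be an invariant measure on $M_{n,r_n}$, and let $\mu_n$ be
its image under $y\mapsto\xi_y$. Put
$$\theta_n=-\frac{\ln r_n}{n},\qquad v_n(s)=m_n\{y:\|y\|\le s\}.$$
\begin{enumerate}
\item[\rm(a)] Suppose that $\theta_n\to\theta\in(0,\infty]$ and
$v_n(1)\to c\in(0,\infty)$, and let $\alpha=1/\theta$. Then for every $s>0$ and
every admissible $f$
$$v_n(s)\to c\,s^\alpha,\qquad
\widehat\mu_n(f)\to c\,\Gamma(1+\alpha)\,\Phi_\alpha(f).$$

\item[\rm(b)] Conversely, if $\widehat\mu_n(f)$ has a finite nonzero limit for
each of the two constants $f=1$ and $f=2$, then the hypotheses of {\rm(a)} hold.

\item[\rm(c)] If in {\rm(a)} we have $\theta<\infty$ and $c=1/\Gamma(1+\alpha)$,
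then $\mu_n$ converges weakly to the measure $\LL^+_\alpha$ of
Definition~\ref{defL} below. If $X$ is a compact metric space, then moreover
\begin{equation}\label{test}
\int F\,d\mu_n\longrightarrow\int F\,d\LL^+_\alpha
\end{equation}
for every weakly continuous function $F$ on $K$ such that
$|F(\xi)|\le Ce^{-\varepsilon\|\xi\|}$ for some $C,\varepsilon>0$.
\end{enumerate}
\end{theorem}

The radii $r_n=e^{-\theta n}$ give the theorem of \cite{V}, with
$\varphi(\theta)=1/\theta$. For them $0<v_n(1)<\infty$ when $n$ is large, so the
condition on $v_n(1)$ is just a choice of normalization. In particular, \emph{the
Lebesgue measure $\LL_1^+$ is obtained by taking $r_n=e^{-n}$ and giving unit
measure to the set $\{\sum y_k\le1\}$}.

The case $\theta=\infty$ is degenerate: $\Phi_0=1$ is the transform of the point
mass at zero. So (b) says that a nondegenerate limit forces
$\ln r_n\sim-\theta n$ with $0<\theta<\infty$, and that the limit determines both
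$\theta$ and the asymptotics of the normalization.

\subsection{The homotheties of an orbit}

\begin{lemma}\label{lem}
Fix an invariant measure on $M_{n,r}$, and let $v(s)$ be the measure of the set
$\{\|y\|\le s\}$. Then $v(s)$ is finite, and it is positive exactly when $s>nr$.
For $nr<s\le s'$,
\begin{equation}\label{key}
\left(1+\frac{\ln(s'/s)}{\ln(s/r)}\right)^{n-1}
\le\frac{v(s')}{v(s)}\le
\left(1+\frac{\ln(s'/s)}{\ln(s/r)-\ln n}\right)^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The set is compact, since $r^n/s^{n-1}\le y_k\le s$ on it. By the inequality of
arithmetic and geometric means, $\|y\|\ge nr$, with equality only at
$(r,\dots,r)$. This gives the first two assertions.

Let $p\ge1$. The bijection $y\mapsto y'$ defined by (\ref{hom}) is the homothety
$x\mapsto px$ of $H_n$, so it multiplies the measure of every set by $p^{n-1}$.
For $u_k=y_k/r$ we have $\sum u_k^p\le(\sum u_k)^p$ and
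$(\frac1n\sum u_k)^p\le\frac1n\sum u_k^p$, that is,
$$\frac{\|y'\|}{r}\le\Big(\frac{\|y\|}{r}\Big)^p,\qquad
\Big(\frac{\|y\|}{nr}\Big)^p\le\frac{\|y'\|}{nr}.$$
Choose $p$ so that $(\frac sr)^p=\frac{s'}r$. By the first inequality,
$\|y\|\le s$ implies $\|y'\|\le s'$, whence $p^{n-1}v(s)\le v(s')$. Next choose
$p$ so that $(\frac s{nr})^p=\frac{s'}{nr}$. By the second inequality,
$\|y'\|\le s'$ implies $\|y\|\le s$, whence $v(s')\le p^{n-1}v(s)$. These two
values of $p$ are the two expressions in parentheses in (\ref{key}).
\end{proof}

\subsection{The limit of the Laplace transforms}

For any positive $f$ put $\rho_n=\big(\prod_{k\le n}f(t_k)\big)^{1/n}$. The
diagonal matrix with entries $f(t_k)/\rho_n$ has determinant one, so it preserves
$m_n$. Together with Fubini's theorem this gives
\begin{equation}\label{lap}
\widehat\mu_n(f)=\int e^{-\rho_n\|y\|}\,dm_n(y)
=\int_0^\infty\rho_ne^{-\rho_ns}\,v_n(s)\,ds .
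\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Fix $0<s\le s'$. For $r=r_n$ the denominators $\ln(s/r_n)$ and
$\ln(s/r_n)-\ln n$ in (\ref{key}) are both equal to $n(\theta_n+o(1))$. Hence the
lemma applies for large $n$, and both bounds tend to $(s'/s)^\alpha$. Taking one
of $s,s'$ equal to $1$, we get $v_n(s)\to cs^\alpha$ for all $s>0$.

Since $1+z\le e^z$, the upper bound in (\ref{key}) also gives
$$v_n(s)\le v_n(1)\,s^{(n-1)/(n\theta_n-\ln n)},\qquad s\ge1,$$
and the exponent tends to $\alpha$. So for large $n$ we have
$v_n(s)\le2c(1+s)^{\alpha+1}$ for all $s>0$. If $f$ is admissible, then
$\rho_n\to\rho=\exp\int\ln f\,dm>0$, and dominated convergence in (\ref{lap})
yields
\[
\widehat\mu_n(f)\to c\int_0^\infty\rho e^{-\rho s}s^\alpha ds
=c\,\Gamma(1+\alpha)\rho^{-\alpha}=c\,\Gamma(1+\alpha)\Phi_\alpha(f).\qedhere
\]
\end{proof}

\subsection{Uniqueness of the radii and of the normalization}

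\begin{proof}[Proof of Theorem~\ref{main}(b)]
For large $n$ and all $s$ we have $v_n(s)\le e^s\widehat\mu_n(1)\le Ce^s$.
Suppose that $\limsup\theta_n\le0$ along some subsequence, and fix $s>0$. For
those $n$ in the subsequence for which $v_n(s)\ne0$, we have $s>nr_n$, and so
$0<\ln(s/r_n)=o(n)$. The lower bound in (\ref{key}), with $s'=2s$, gives
$$v_n(s)\le Ce^{2s}\left(1+\frac{\ln2}{\ln(s/r_n)}\right)^{1-n}\longrightarrow0 .$$
By (\ref{lap}) and dominated convergence, $\widehat\mu_n(2)\to0$ along the
subsequence, contrary to the hypothesis.

Thus every limit point $\theta$ of $\{\theta_n\}$ lies in $(0,\infty]$, and
$v_n(1)>0$ for large $n$. The proof of (a) applies to the measures $m_n/v_n(1)$
along any subsequence with $\theta_n\to\theta$, and gives
$$\widehat\mu_n(1)/\widehat\mu_n(2)\to2^{1/\theta},\qquad
\widehat\mu_n(1)/v_n(1)\to\Gamma(1+1/\theta).$$
The first relation determines $\theta$, so the whole sequence $\theta_n$
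converges. The second then shows that $v_n(1)$ has a finite nonzero limit.
\end{proof}

\section{The limit measure and the Poisson--Dirichlet measure}

\subsection{Direct description of the measures $\LL^+_\alpha$}

Let $\alpha>0$, and let $B_1,B_2,\dots$ be independent random variables with
density $\alpha(1-b)^{\alpha-1}$ on $(0,1)$. The numbers
$p_j=B_j\prod_{i<j}(1-B_i)$ sum to one almost surely. The Poisson--Dirichlet
measure $PD(\alpha)$ is the law of their decreasing rearrangement. Take points
$x_1,x_2,\dots$ with law $m$, independent of each other and of the $B_j$, and put
$$\eta=\sum_jp_j\delta_{x_j},\qquad
dL_\alpha(s)=\frac{s^{\alpha-1}}{\Gamma(\alpha)}\,ds,\quad s>0 .$$

\begin{definition}\label{defL}
The measure $\LL^+_\alpha$ is given by
$$\int F\,d\LL^+_\alpha=\int_0^\infty\E F(s\eta)\,dL_\alpha(s),\qquad F\ge0 .$$
\end{definition}

The $x_j$ are independent, identically distributed and independent of the
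weights, so rearranging the weights does not change the law of $\eta$. Hence
$\LL^+_\alpha$ is the image of $PD(\alpha)\times L_\alpha\times m^\infty$, as in
\cite[Definition~2]{V}. It is concentrated on $D_+$. It is sigma-finite, because
$\|\xi\|$ has distribution $L_\alpha$.

\begin{statement}\label{transform}
For every measurable $f>0$ with $\ln f\in L^1(m)$,
$$\int e^{-\langle f,\xi\rangle}\,d\LL^+_\alpha(\xi)=\Phi_\alpha(f).$$
\end{statement}

\begin{proof}
Split off the first atom: $\eta=B_1\delta_{x_1}+(1-B_1)\eta'$, where $\eta'$ is a
copy of $\eta$ independent of $(B_1,x_1)$. The substitution $u=sb$, $w=s(1-b)$ has
$du\,dw=s\,ds\,db$, so it turns $s\,dL_\alpha(s)\,\alpha(1-b)^{\alpha-1}db$ into
$\alpha\,du\,dL_\alpha(w)$. Hence, for $F\ge0$,
\begin{equation}\label{mecke}
\int\|\xi\|F(\xi)\,d\LL^+_\alpha(\xi)
=\alpha\int\!\!\int_X\!\int_0^\infty F(\xi+u\delta_x)\,du\,dm(x)\,d\LL^+_\alpha(\xi).
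\end{equation}

First let $0<f\le N$, and put
$h(t)=\int e^{-\langle f+t,\xi\rangle}d\LL^+_\alpha(\xi)$ for $t>0$. Since
$\|\xi\|$ has distribution $L_\alpha$, we may differentiate under the integral
sign, and $(t+N)^{-\alpha}\le h(t)\le t^{-\alpha}$. Formula (\ref{mecke}) with
$F(\xi)=e^{-\langle f+t,\xi\rangle}$ reads
$$-h'(t)=\alpha\,h(t)\int_X\frac{dm}{f+t}.$$
The function $\Phi_\alpha(f+t)$ satisfies the same equation and the same bounds.
So the ratio $h(t)/\Phi_\alpha(f+t)$ is constant, and letting $t\to\infty$ shows
that it equals $1$.

For general $f$, apply this to $\min(f,N)$. Let $N\to\infty$ and then
$t\downarrow0$, using dominated and monotone convergence.
\end{proof}

\subsection{Convergence to $\LL^+_\alpha$}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Convergence in the sense of Definition~\ref{weak} follows from (a) and
Proposition~\ref{transform}.

Let $X$ be a compact metric space. The sets $\{\|\xi\|\le s\}$ are weakly compact,
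so $K$ is locally compact. The functions $e^{-\langle f,\xi\rangle}$ with
continuous $f>0$ belong to $C_0(K)$, are closed under multiplication, separate
points and vanish nowhere. By the Stone--Weierstrass theorem their span is dense
in $C_0(K)$. The measures $e^{-\varepsilon\|\xi\|/2}\mu_n$ have bounded total mass
for large $n$, and they converge to $e^{-\varepsilon\|\xi\|/2}\LL^+_\alpha$ on
this span. Hence they converge on all of $C_0(K)$, in particular on
$e^{\varepsilon\|\xi\|/2}F(\xi)$. This is (\ref{test}).
\end{proof}

Theorem~\ref{main} is proved. If $X$ is a manifold, the natural map from $K$ to
the space of distributions is weakly continuous. So (\ref{test}) holds, in
particular, for the weakly continuous functions of a distribution that obey the
same bound on the cone. For a noncompact manifold one applies (\ref{test}) to its
one-point compactification.

\section{Properties of the limit measures}

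\subsection{Invariance}

The symmetry that gives the Lebesgue measure its name \cite{TVY,V} follows from
Proposition~\ref{transform} in the usual way.

\begin{corollary}
If $a>0$ and $\ln a\in L^1(m)$, the image of $\LL^+_\alpha$ under
$\xi\mapsto a\xi$ is $\Phi_\alpha(a)\LL^+_\alpha$. In particular, $\LL^+_\alpha$ is
preserved when $\int\ln a\,dm=0$. It is also preserved by every transformation $T$
of $X$ that preserves $m$.
\end{corollary}

\begin{proof}
Since $\Phi_\alpha(1+\varepsilon a)\to\Phi_\alpha(1)$ as $\varepsilon\downarrow0$,
we have $\langle a,\xi\rangle<\infty$ almost everywhere, so $a\xi\in K$. The two
images have Laplace transforms $\Phi_\alpha(af)=\Phi_\alpha(a)\Phi_\alpha(f)$ and
$\Phi_\alpha(f\circ T)=\Phi_\alpha(f)$. A measure $\mu$ with
$\widehat\mu(1)<\infty$ is determined by the values $\widehat\mu(1+g)$ for simple
$g\ge0$, because these are the Laplace transforms of the finite-dimensional
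distributions of the finite measure $e^{-\|\xi\|}\mu$.
\end{proof}

\subsection{Orbits with signs}

The complete orbit $\{y\in\R^n:|y_1\cdots y_n|=r_n^n\}$ carries the measure
$m_n^\pm$ obtained from $m_n$ by giving the coordinates independent symmetric
signs. In the same way, giving such signs to the atoms turns $\LL^+_\alpha$ into a
measure $\LL_\alpha$ on signed discrete measures $\xi=\sum c_j\delta_{x_j}$
\cite[Subsect.~5.1]{V}. Put $\|\xi\|=\sum|c_j|$.

These measures are infinite and symmetric, so the integrals of
$e^{-\langle f,\xi\rangle}$ diverge. The formula with $\ln|f|$ in
\cite[Theorem~7]{V} holds with $\sum|f(x_j)c_j|$ in place of
$\langle f,\xi\rangle$, and is then Proposition~\ref{transform}. The convergence
takes the following form.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}(c), with $X$ compact metric, let $F$ be
a bounded weakly continuous function of a signed measure, and let
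$\varepsilon>0$. Then
$$\int F(\xi_y)\,e^{-\varepsilon\|y\|}\,dm^\pm_n(y)\longrightarrow
\int F(\xi)\,e^{-\varepsilon\|\xi\|}\,d\LL_\alpha(\xi).$$
\end{corollary}

\begin{proof}
Let $\sigma_k$ be independent symmetric signs. The strong law of large numbers,
applied to a countable dense set of continuous functions, shows that the sequence
$(t_k,\sigma_k)$ is almost surely uniformly distributed in $X\times\{\pm1\}$. A
positive measure on this space is a pair $(\xi_+,\xi_-)$. Apply (\ref{test}) there
to $F(\xi_+-\xi_-)e^{-\varepsilon(\|\xi_+\|+\|\xi_-\|)}$. The limit is the
required one, since almost everywhere $\xi_+$ and $\xi_-$ have no common atoms.
The integrals are bounded by $\widehat\mu_n(\varepsilon)\sup|F|$ whatever the
signs, so we may average over the signs.
\end{proof}

\appendix
\section{Appendix: the normalizing constants}

The proof above does not need the ratio of $m_n$ to $dx$. We compute it here by a
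separate argument. This supplies the asymptotics of the function (\ref{MB}) asked
for in \cite{V}. In view of Comment~2 in Sect.~2, it is also useful as an
independent check of Theorem~\ref{main}(a). Let $\gamma$ be Euler's constant.

\begin{statement}
If $n\ge2$ and $A=-n(\ln\lambda+\gamma)>0$, then
$$A^{n-1}\le(n-1)!\,F_n(\lambda)\le A^{n-1}e^{n^3/A^2}.$$
Consequently, for fixed $\rho,\theta>0$,
$$F_n(\rho e^{-\theta n})\sim
\frac{(\theta n^2)^{n-1}}{(n-1)!}\,e^{-\gamma/\theta}\rho^{-1/\theta}.$$
\end{statement}

\begin{proof}
Let $Z_1,\dots,Z_n$ be independent standard exponential variables. The integrand
in (\ref{MB}) is the probability that $x_k\le\ln(Z_k/\lambda)$ for all $k$. The
simplex $\{x\in H_n:x_k\le b_k\text{ for all }k\}$ has volume
$(\sum b_k)_+^{n-1}/(n-1)!$. By Fubini's theorem,
$$(n-1)!\,F_n(\lambda)=\E(A+W)_+^{n-1},\qquad W=\sum_k(\ln Z_k+\gamma).$$
Since $\E W=0$, the lower bound is Jensen's inequality. For the upper bound, use
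$(A+W)_+^{n-1}\le A^{n-1}e^{sW}$ with $s=(n-1)/A$, and the Weierstrass product:
$$\E e^{sW}=\big(e^{\gamma s}\Gamma(1+s)\big)^n
=\prod_{j\ge1}\Big(\frac{e^{s/j}}{1+s/j}\Big)^n
\le\prod_{j\ge1}e^{ns^2/(2j^2)}\le e^{ns^2}.$$
For $\lambda=\rho e^{-\theta n}$ we have
$A=\theta n^2\big(1-\frac{\gamma+\ln\rho}{\theta n}\big)$, and the asymptotics
follows.
\end{proof}

By (\ref{lap}), the measure $dx$ has Laplace transform $F_n(\rho_nr_n)$. So for
$r_n=e^{-\theta n}$ the measures
$$m_n=e^{\gamma/\theta}\,\frac{(n-1)!}{(\theta n^2)^{n-1}}\;dx_1\cdots dx_{n-1}$$
converge to $\LL^+_{1/\theta}$. Without a normalizing factor no radii give a
finite nonzero limit: Theorem~\ref{main}(b) would force $\liminf\theta_n>0$, and
then the lower bound above gives $F_n(r_n)\to\infty$.

\begin{thebibliography}{9}

\bibitem{CR} D.~M.~Cifarelli and E.~Regazzini, Distribution functions of means of
a Dirichlet process, \emph{Ann. Statist.} \textbf{18} (1990), 429--442.

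\bibitem{DS} L.~Dello Schiavo, Characteristic functionals of Dirichlet measures,
arXiv:1810.09790.

\bibitem{GGV} I.~M.~Gelfand, M.~I.~Graev, and A.~M.~Vershik, Models of
representations of current groups, in \emph{Representations of Lie Groups and Lie
Algebras}, Akad\'emiai Kiad\'o, Budapest, 1985, 121--179.

\bibitem{HKPR} D.~Hagedorn, Yu.~Kondratiev, T.~Pasurek, and M.~R\"ockner, Gibbs
states over the cone of discrete measures, arXiv:1207.2973.

\bibitem{S} J.~Sethuraman, A constructive definition of Dirichlet priors,
\emph{Statist. Sinica} \textbf{4} (1994), 639--650.

\bibitem{TVY} N.~Tsilevich, A.~Vershik, and M.~Yor, An infinite-dimensional
analogue of the Lebesgue measure and distinguished properties of the gamma
process, \emph{J. Funct. Anal.} \textbf{185} (2001), 274--296.

\bibitem{V} A.~M.~Vershik, Does there exist a Lebesgue measure in the
infinite-dimensional space?, \emph{Trudy Mat. Inst. Steklova} \textbf{259} (2007),
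256--281; arXiv:math-ph/0703033. Numbers of statements refer to the arXiv text
dated 28.08.07.

\bibitem{V1} A.~M.~Vershik, The behavior of Laplace transform of the invariant
measure on the hypersphere of high dimension, \emph{J. Fixed Point Theory Appl.}
\textbf{3} (2008); arXiv:0804.2512.

\bibitem{V2} A.~M.~Vershik, Invariant measures for the continual Cartan subgroup,
\emph{J. Funct. Anal.} \textbf{255} (2008); arXiv:0806.2215.

\end{thebibliography}

\end{document}
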